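# Two proposals for measuring the Earth's gravitomagnetic field with rings of satellites

Claude

*Autonomous unpublished manuscript*

**Abstract.** A pair of satellites in supplementary orbits frees the Lense–Thirring signal from the secular effect of the even zonal harmonics. We construct two observables which also remove the non-zonal and time-dependent geopotential, and which do not need supplementary orbits. Each combines the circulations of two rings of $N$ satellites with equally spaced nodes, with weights obtained from inter-satellite ranges. Their errors obey an exact identity, derived without perturbation theory. For undeformed rings, all zonal harmonics and all harmonics of degree below $N$ cancel, whatever their time dependence. For deformed rings, harmonics of order below $(N-1)/2$ enter only at second order in the deformation. No observable built from $2N$ trajectories can cancel all harmonics through degree $4N-1$. The first observable retains the full gravitomagnetic rate of the node. For $N=21$, its worst-case geopotential error is below $10^{-4}$ when the coefficients of degree two and higher are known to $10^{-11}$. The second is independent of any rotation of the reference frame about the Earth's axis. Both call for drag-free satellites and very accurate laser links, whose feasibility is not established here.

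## 1 The two-ring proposal

### 1.1 The Lense–Thirring effect

We use a geocentric, kinematically non-rotating frame. Its $z$ axis lies along the Earth's angular momentum $\mathbf J$, taken as constant. A position $\mathbf x$ has length $r$ and cylindrical coordinates $(\rho,\varphi,z)$. The gravitomagnetic acceleration is (Lense and Thirring, 1918)

$$
\mathbf a_{\rm GM}=w(r)\,\dot{\mathbf x}\times\Big(\hat{\mathbf z}-\frac{3z}{r^2}\mathbf x\Big),\qquad w(r)=\frac{2GJ}{c^2r^3}. \tag{1}
$$

It advances the node of a circular orbit of radius $a$ at the rate $w(a)$. We write the equation of motion as

$$
\ddot{\mathbf x}=-\nabla U(\mathbf x,t)+\mu\,\mathbf a_{\rm GM}+\mathbf f. \tag{2}
$$

The parameter to be measured is $\mu$, which equals 1 in General Relativity. The potential $U$ is the whole Newtonian one. The term $\mathbf f$ contains the other post-Newtonian accelerations and the non-gravitational ones.

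The torque of (1) about the axis is a total derivative,

$$
(\hat{\mathbf z}\times\mathbf x)\cdot\mathbf a_{\rm GM}=w\Big(\frac{3z^2\dot r}{r}-r\dot r-2z\dot z\Big)=\frac{d}{dt}(w\rho^2). \tag{3}
$$

Hence, if $U$ is axisymmetric and $\mathbf f=0$,

$$
\dot\varphi=\frac{L}{\rho^2}+\mu w(r) \tag{4}
$$

with $L$ constant. The entire classical motion in azimuth, nodal precession included, is contained in the first term. If $\rho(t)$ is measured, a weighted time average can eliminate that term.

There are two obstacles. The distance $\rho$ must be known to a relative accuracy better than $w/n\sim10^{-11}$, where $n$ is the mean motion, and the non-zonal harmonics change $L$. A ring of satellites addresses both.

### 1.2 The supplementary satellites

Van Patten and Everitt (1976) proposed two counter-orbiting polar satellites. Ciufolini (1986) proposed the sum of the nodes of two satellites with supplementary inclinations. Iorio (2003) showed that the difference of the perigee rates of such a pair also cancels the secular even zonal precessions. He estimated its error at 5%, mostly of non-gravitational origin (see also Iorio and Lucchesi, 2003). Linear combinations of the elements of unrelated satellites cancel a finite number of zonals (Ciufolini, 1996).

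The best reported measurement uses LAGEOS and LARES 2 and has an uncertainty of about one part in a thousand (Ciufolini *et al*, 2026). Iorio (2025) disputed earlier error budgets of that experiment, stressing the departures from the ideal orbits and the uncertainty of the inclinations.

The supplementary configuration has three limitations.

- A mismatch between the two orbits restores the zonals at first order.
- The residual $J_2$ precession must be computed from measured inclinations.
- The non-zonal harmonics do not cancel identically, so they must be modelled, fitted or averaged.

An uncancelled error $\delta$ in a coefficient of degree two produces rates of order $n\delta(R/a)^2$, where $R$ is the Earth's radius. For $\delta=10^{-11}$ this is about a quarter of $w$.

Constellations have been considered for Sagnac measurements of gravitomagnetism (Ruggiero and Tartaglia, 2018) and for reconstructing gravity gradients from ranges (Toth, 2023). Gravitomagnetic gradiometry was studied by Mashhoon *et al* (1989).

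Our tools are classical. They are Kelvin's circulation theorem (Thomson, 1869), which is a case of Poincaré's integral invariant (Arnold, 1989), and the accuracy of the trapezoidal rule for periodic functions (Trefethen and Weideman, 2014). The recovery of absolute rotation from mutual distances goes back to Tait (1884). We are not aware of an earlier use of these ideas to obtain a secular Lense–Thirring observable.

### 1.3 The circulation of a ring

Let $N=2p+1\ge3$ and $\theta_j=2\pi j/N$. A *ring* is a set of $N$ labelled satellites $\mathbf x_0,\dots,\mathbf x_{N-1}$. At each time there is a unique trigonometric polynomial $\mathbf x(\theta)$ of degree at most $p$ with $\mathbf x(\theta_j)=\mathbf x_j$. Put

$$
(D\mathbf x)_j=\mathbf x'(\theta_j),\qquad \langle\mathbf u,\mathbf v\rangle=\frac1N\sum_j\mathbf u_j\cdot\mathbf v_j .
$$

Here $D$ is a constant matrix which annihilates constant lists.

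The average of a trigonometric polynomial over the $\theta_j$ is the sum of its Fourier coefficients whose index is a multiple of $N$. A product of two interpolants has degree below $N$, so $\langle\cdot,\cdot\rangle$ equals the mean over all $\theta$. Integration by parts then shows that $D$ is antisymmetric.

Define

$$
K[\mathbf x]=\langle\dot{\mathbf x},D\mathbf x\rangle,\qquad
\mathbf S[\mathbf x]=\frac1N\sum_j\mathbf x_j\times(D\mathbf x)_j,\qquad S=\hat{\mathbf z}\cdot\mathbf S. \tag{5}
$$

Thus $2\pi K$ is the circulation along the interpolating curve, and $\pi\mathbf S$ is its vector area. Since $\langle\dot{\mathbf x},D\dot{\mathbf x}\rangle=0$, equation (2) gives

$$
\dot K=-Q[U]+\langle\mu\,\mathbf a_{\rm GM}+\mathbf f,D\mathbf x\rangle, \tag{6}
$$

where, for any potential $V$,

$$
Q[V]=\langle\nabla V,D\mathbf x\rangle=\frac1N\sum_jh'(\theta_j),\qquad h(\theta)=V(\mathbf x(\theta),t). \tag{7}
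$$

The Newtonian field therefore acts only through the quadrature error of an integral which is zero. In particular, $Q[V]=0$ whenever $h$ is a trigonometric polynomial of degree below $N$.

We call a ring *regular* if $\mathbf x_j$ is obtained from $\mathbf x_0$ by a rotation through $\theta_j$ about $\hat{\mathbf z}$. Satellites whose elements differ only by equally spaced nodes form such a ring. It is a horizontal polygon which rises, falls, expands and contracts, and

$$
D\mathbf x=\hat{\mathbf z}\times\mathbf x,\qquad K=\rho^2\dot\varphi,\qquad \mathbf S=\rho^2\hat{\mathbf z}. \tag{8}
$$

Its sides have length $2\rho\sin(\pi/N)$, so ranging between neighbours measures $\rho$ directly.

### 1.4 The weighted sum of the circulations

Take two rings, labelled $\pm$, not necessarily regular. Divide the time span $T$ into arcs. Impulsive manoeuvres are allowed at the ends of the arcs. An overbar denotes the average over the whole span.

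Inter-satellite ranges give the shape of the constellation, and ground tracking places it in the geocentric frame. We write the reconstructed positions as

$$
\mathbf y_j=\mathsf A(t)\mathbf x_j+\mathbf d(t).
$$

The unknown rotation $\mathsf A$ and translation $\mathbf d$ are common to all $2N$ satellites, continuous and piecewise smooth. An error $\boldsymbol\zeta_j$ in the shape is covered as well, because $\mathbf x_j+\boldsymbol\zeta_j$ solves (2) with a modified $\mathbf f$.

Let $\boldsymbol\varpi$ be the angular velocity of $\mathsf A$. Then $\dot{\mathbf y}=\mathsf A\dot{\mathbf x}+\boldsymbol\varpi\times(\mathbf y-\mathbf d)+\dot{\mathbf d}$ and $D\mathbf y=\mathsf AD\mathbf x$. Constant lists are orthogonal to $D\mathbf y$, so

$$
K[\mathbf y]=K[\mathbf x]+\boldsymbol\varpi\cdot\mathbf S[\mathbf y]. \tag{9}
$$

From the measured areas $S_\pm=S_\pm[\mathbf y]>0$ we choose weights $\beta_\pm(t)$ such that

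$$
\int_{\rm arc}\beta_\pm\,dt=0\quad\text{on every arc},\qquad \beta_+S_++\beta_-S_-=\gamma. \tag{10}
$$

In this section $\gamma=1$; in section 2, $\gamma=0$.

For $\gamma=1$, such weights exist if and only if $S_+/S_-$ is non-constant on every arc. To construct them, take any trial function $\lambda_0$ and put

$$
\beta_\pm=\frac{\frac12\pm\lambda}{S_\pm},\qquad \lambda=\lambda_0+\frac{c_+}{S_+}+\frac{c_-}{S_-}. \tag{11}
$$

The two integral conditions form a linear system for the constants $c_\pm$. Its matrix is the Gram matrix of $1/S_+$ and $1/S_-$, which is invertible when these functions are not proportional. If they are proportional, dividing the second condition in (10) by $S_-$ and integrating gives the contradiction $\int dt/S_-=0$.

Let $\tilde U$ and $\tilde{\mathbf f}$ be the adopted force models, and let $\tilde{\mathbf a}_{\rm GM}$ be (1) evaluated on the data. On each arc, starting at $t_0$, define

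$$
\tilde K_\pm=\int_{t_0}^t\langle-\nabla\tilde U(\mathbf y)+\tilde{\mathbf f},D\mathbf y\rangle_\pm\,dt',\qquad B_\pm=\int_{t_0}^t\beta_\pm\,dt'.
$$

The observable and its gain are

$$
X=\sum_\pm\overline{\beta_\pm\big(K_\pm[\mathbf y]-\tilde K_\pm\big)},\qquad
\mathcal G=-\sum_\pm\overline{B_\pm\langle\tilde{\mathbf a}_{\rm GM},D\mathbf y\rangle_\pm}. \tag{12}
$$

Both are computed from the data, and $X/\mathcal G$ is the estimate of $\mu$.

To find its error, set

$$
\delta U(\mathbf x,t)=U(\mathbf x,t)-\tilde U(\mathsf A\mathbf x+\mathbf d,t),\qquad
\delta\mathbf f=\mathbf f+\mu\mathbf a_{\rm GM}-\mathsf A^{\rm T}(\tilde{\mathbf f}+\mu\tilde{\mathbf a}_{\rm GM}).
$$

Errors in the geocentre and in the pole are thus counted as errors in the potential. By (6),

$$
\frac{d}{dt}\big(K[\mathbf x]-\tilde K\big)=\mu\langle\tilde{\mathbf a}_{\rm GM},D\mathbf y\rangle-Q[\delta U]+\langle\delta\mathbf f,D\mathbf x\rangle .
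$$

Insert (9) in (12) and integrate by parts on each arc. There are no boundary terms, because $B_\pm$ vanishes at both ends. We obtain the exact identity

$$
\boxed{\,X=\mu\,\mathcal G+\overline{\gamma\varpi_z+\boldsymbol\varpi\cdot\mathbf s}+\sum_\pm\overline{B_\pm\big(Q_\pm[\delta U]-\langle\delta\mathbf f,D\mathbf x\rangle_\pm\big)}\,} \tag{13}
$$

where $\mathbf s$ is the horizontal part of $\beta_+\mathbf S_+[\mathbf y]+\beta_-\mathbf S_-[\mathbf y]$. Neither the initial conditions nor the manoeuvres have to be modelled.

For regular rings and exact data, $\mathbf s=0$, and (3), (8) and another integration by parts give

$$
\mathcal G=\sum_\pm\overline{\beta_\pm S_\pm\,w(r_\pm)}. \tag{14}
$$

When both rings move on the sphere $r=a$, this is $w(a)$, the full Lense–Thirring rate of the node.

The signal also accumulates against orientation errors as the node does. Write $\mathsf A=\exp(\boldsymbol\vartheta\times)$. Then $\boldsymbol\varpi=\int_0^1\exp(\tau\boldsymbol\vartheta\times)\dot{\boldsymbol\vartheta}\,d\tau$, so

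$$
|\overline{\varpi_z}|\le\frac{2\max|\boldsymbol\vartheta|}{T}+\frac12\max\big(|\boldsymbol\vartheta||\dot{\boldsymbol\vartheta}|\big). \tag{15}
$$

The simplest case shows the relation with the earlier observables. Let $U$ be any axisymmetric potential, however strong and however it varies in time, and let $\mathbf f=0$. Rings injected in regular form stay regular, and $Q[U]=0$. With exact data and no gravity model at all,

$$
\overline{\tfrac12(\dot\varphi_++\dot\varphi_-)+\lambda\,(\dot\varphi_+-\dot\varphi_-)}=\mu\,\mathcal G. \tag{16}
$$

For supplementary orbits, the long-term mean of the first term is half the sum of the nodal rates. The second term involves only the relative motion of the rings, which is measured by ranging. It subtracts exactly whatever classical motion the first term leaves. Equation (16) holds for any semimajor axes, eccentricities and inclinations for which the weights exist, and both rings may be prograde.

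### 1.5 The impact of the geopotential

Real rings are deformed by injection errors and by the non-zonal field. Write

$$
\mathbf x(\theta)=\mathbf x^\circ(\theta)+\boldsymbol\eta(\theta),\qquad \varepsilon=\max_\theta|\boldsymbol\eta|/r<1,
$$

where $\mathbf x^\circ$ is the circle of a regular ring lying on the sphere of radius $r$. The polynomial $\boldsymbol\eta$ has degree at most $p$.

A potential which is at most quadratic in $\mathbf x$ gives an $h$ of degree at most $2p<N$. The direct lunisolar quadrupole tide therefore cancels for every deformation.

Now let $V_l$ be an exterior solid harmonic of degree $l$, and let $\|V_l\|$ be its maximum modulus on the sphere of radius $r$. We use the Bernstein–Szegő inequality (Borwein and Erdélyi, 1995, section 5.1): a real trigonometric polynomial $g$ of degree at most $l$ satisfies $g'^2+l^2g^2\le l^2\max g^2$. Applied on great circles, it gives

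$$
r^2|\nabla V_l|^2\le(l+1)^2V_l^2+l^2\big(\|V_l\|^2-V_l^2\big)\le(l+1)^2\|V_l\|^2
$$

on the sphere. A directional derivative of $V_l$ is an exterior harmonic of degree $l+1$. By iteration, for any unit vectors $\mathbf e_1,\dots,\mathbf e_k$,

$$
|\partial_{\mathbf e_1}\cdots\partial_{\mathbf e_k}V_l(\mathbf x)|\le(l+1)\cdots(l+k)\,\|V_l\|\,\frac{r^{l+1}}{|\mathbf x|^{l+k+1}}. \tag{17}
$$

Split $h=h_0+h_1+h_2$, with $h_0=V_l(\mathbf x^\circ)$ and $h_1=\boldsymbol\eta\cdot\nabla V_l(\mathbf x^\circ)$.

The term $h_0$ has degree at most $l$. It contributes nothing to (7) if $l<N$. Otherwise, by Bernstein's inequality, it contributes at most $l\|V_l\|$.

The term $h_1$ has degree at most $l+1+p$ and modulus at most $(l+1)\varepsilon\|V_l\|$. It contributes nothing if $l<p$, and at most $(l+1+p)(l+1)\varepsilon\|V_l\|$ otherwise.

For the remainder,

$$
h_2'=\big[\nabla V_l(\mathbf x)-\nabla V_l(\mathbf x^\circ)-(\boldsymbol\eta\cdot\nabla)\nabla V_l(\mathbf x^\circ)\big]\cdot\mathbf x^{\circ\prime}
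+\big[\nabla V_l(\mathbf x)-\nabla V_l(\mathbf x^\circ)\big]\cdot\boldsymbol\eta'.
$$

We have $|\mathbf x^{\circ\prime}|\le r$ and $|\boldsymbol\eta'|\le p\varepsilon r$. The segment from $\mathbf x^\circ$ to $\mathbf x$ stays at distance at least $(1-\varepsilon)r$ from the origin. Taylor's formula and (17) give

$$
|h_2'|\le(l+1)(l+2)\Big(\frac{l+3}{2}+p\Big)\frac{\varepsilon^2\|V_l\|}{(1-\varepsilon)^{l+4}} .
$$

Altogether $|Q[V_l]|\le q_l\|V_l\|$, with

$$
q_l=l\,\mathbf 1_{l\ge N}+(l+1)(l+1+p)\,\varepsilon\,\mathbf 1_{l\ge p}+\frac{(l+1)(l+2)(l+N+2)}{2(1-\varepsilon)^{l+4}}\,\varepsilon^2, \tag{18}
$$

where $\mathbf 1$ equals one when its condition holds and zero otherwise.

If $V_l$ has a definite order $m$, then $h_0$ has degree at most $m$ and $h_1$ has degree at most $m+1+p$. **For $m<p$ only the $\varepsilon^2$ term survives, whatever the degree.** This covers every zonal harmonic already for $N=3$. For $N\ge7$ it covers every harmonic of order at most two. The estimate holds at each instant, so it assumes nothing about time dependence.

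Let the $2l+1$ fully normalized coefficients of degree $l$ in the terrestrial part of $\delta U$ be bounded by $\delta_l$ at all times. The addition theorem and the Cauchy–Schwarz inequality give

$$
\|\delta U_l\|\le\frac{GM}{r}\Big(\frac Rr\Big)^l(2l+1)\,\delta_l .
$$

Suppose that both rings have $r\ge a$ and deformation at most $\varepsilon$ throughout, with $(1-\varepsilon)a>R$. Put $n^2=GM/a^3$. By (13), the geopotential error in $\mu$ obeys

$$
\boxed{\,|\delta\mu|_{\rm geo}\le b\,\frac{n}{|\mathcal G|}\sum_{l\ge0}(2l+1)\Big(\frac Ra\Big)^lq_l\,\delta_l,\qquad b=na^2\,\overline{|B_+|+|B_-|}\,} \tag{19}
$$

### 1.6 The number of satellites

Two regular rings cancel all harmonics through degree $N-1$. We now show that no method can improve on this by more than a factor of about four.

Take $k$ satellites at distinct positions $\mathbf x_j$, and put $\mathbf x^*=\mathbf x/|\mathbf x|^2$. If $P$ is a harmonic polynomial of degree at most $2k-1$, then $V(\mathbf x)=P(\mathbf x^*)/|\mathbf x|$ is a sum of exterior harmonics of degree at most $2k-1$. If $P(\mathbf x_j^*)=0$ and $\nabla P(\mathbf x_j^*)=\mathbf g_j$, then

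$$
\nabla V(\mathbf x_j)=|\mathbf x_j|^{-3}\big[\mathbf g_j-2(\hat{\mathbf x}_j\cdot\mathbf g_j)\hat{\mathbf x}_j\big].
$$

This is an invertible function of $\mathbf g_j$, so it suffices to realize arbitrary $\mathbf g_j$.

Choose Cartesian coordinates $\xi_1,\xi_2,\xi_3$ in which the values $Z_j$ of $Z=\xi_1+{\rm i}\xi_2$ at the points $\mathbf x_j^*$ are distinct. Take

$$
P={\rm Re}\,[F(Z)+\xi_3H(Z)],
$$

which is harmonic for any polynomials $F$ and $H$. Lagrange interpolation gives $H$, of degree at most $k-1$, with $H(Z_j)=g_{j3}$. Hermite interpolation then gives $F$, of degree at most $2k-1$, with

$$
F(Z_j)=-\xi_{j3}H(Z_j),\qquad F'(Z_j)=g_{j1}-{\rm i}g_{j2}-\xi_{j3}H'(Z_j).
$$

This $P$ has the required values and gradients. The construction is locally smooth in time and the conditions are linear. A partition of unity in $t$ therefore gives a smooth $V(\mathbf x,t)$ with $-\nabla V=\mathbf a_{\rm GM}$ on all $k$ trajectories.

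Replacing $(U,\mu)$ by $(U+V,\mu-1)$ leaves those trajectories unchanged. Hence **no function of $k$ trajectories can measure $\mu$ while cancelling all time-dependent harmonics through degree $2k-1$.** For $k=2N$ this degree is $4N-1$.

### 1.7 Conclusions

As a reference configuration, take circular orbits of radius $a$ and inclination $i$ or $180^\circ-i$. Let the arguments of latitude of the two rings be $u$ and $u+90^\circ$. Each arc is half a revolution, starting at $u=0$. Then

$$
S_+=a^2(1-\sin^2i\,\sin^2u),\qquad S_-=a^2(1-\sin^2i\,\cos^2u).
$$

Put $\chi=|\cos i|$, with $0<\chi<1$, and $\kappa=(1+\chi)/(1-\chi)$. The Poisson kernel expansion reads

$$
\frac{\chi a^2}{S_+}=1+2\sum_{k\ge1}(-\kappa)^{-k}\cos2ku. \tag{20}
$$

Together with $S_++S_-=a^2(1+\chi^2)$, it shows that (10) is satisfied by

$$
\beta_\pm=\frac{1-\chi a^2/S_\pm}{a^2(1-\chi)^2},\qquad\text{that is,}\qquad \lambda=\frac\kappa2\cos2u. \tag{21}
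$$

For real orbits, this $\lambda$ serves as $\lambda_0$ in (11).

The primitives $B_\pm$ keep a constant sign in each quarter of a revolution. Integrating (20) gives

$$
b=\frac{4}{\pi(1-\chi)^2}\sum_{k\ {\rm odd}}\frac{1}{k^2\kappa^k},
$$

which is $1.62$ for $i=63.4^\circ$. That inclination is chosen only for comparison with Iorio (2003).

Take $a=3R$, so that $w=8.1$ mas yr$^{-1}$ and $n/w=1.92\times10^{11}$. Let $N=21$ and $\varepsilon=5\times10^{-5}$, a tolerance of about 950 m. Assume $\delta_0=2\times10^{-9}$ for $GM$, $\delta_1=10^{-10}$ for a geocentre error of about 1 mm, and $\delta_l=10^{-11}$ for all $l\ge2$. The three terms of (18) contribute at most the following amounts to the series in (19).

| Term of $q_l$ | Degrees | Contribution |
|---|---|---|
| independent of $\varepsilon$ | $l\ge21$ | $1.4\times10^{-18}$ |
| first order | $l\ge10$ | $7.1\times10^{-17}$ |
| second order | $l\ge0$ | $1.4\times10^{-16}$ |

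Allow $b\le2$ and $\mathcal G\ge0.9\,w$, both of which can be checked on the data. Then

$$
|\delta\mu|_{\rm geo}<10^{-4}. \tag{22}
$$

This bound covers all degrees and orders together, with arbitrary time dependence. It takes no credit for averaging, and it does not require a nodal period to elapse.

Smaller constellations keep part of the advantage. With $N=7$ and the same $a$, $\varepsilon$, $b$ and $\mathcal G$, one has $q_2\simeq66\,\varepsilon^2$. An error $\delta_2=10^{-8}$, comparable to the entire solid Earth tide, then changes $\mu$ by less than $4\times10^{-4}$.

## 2 A measurement without an azimuth reference

### 2.1 The differential dragging of two rings

An advantage of the difference of the perigees over the sum of the nodes is that it needs no external origin of azimuth. The choice $\gamma=0$ in (10) has the same property, since the term $\gamma\varpi_z$ then disappears from (13). Put

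$$
\beta_\pm=\pm\frac{\lambda}{S_\pm},\qquad \int_{\rm arc}\frac{\lambda}{S_\pm}\,dt=0,\qquad \bar\lambda=1. \tag{23}
$$

Such a $\lambda$ exists if, on each arc, the constant function is not a linear combination of $1/S_+$ and $1/S_-$. One subtracts from 1 its orthogonal projection on these two functions and normalizes the result.

For regular rings on circular orbits of radii $a_\pm$, equation (14) gives

$$
\mathcal G=w(a_+)-w(a_-). \tag{24}
$$

The observable measures how much more strongly the inner ring is dragged than the outer one. A rotation common to both rings, such as a drift of the celestial frame or the de Sitter precession, enters only through the tilt $\mathbf s$.

### 2.2 The experiment

Let both rings have inclination $i$, with mean motions in the ratio $n_+:n_-=3:2$. Each arc lasts one revolution of the outer ring and starts at $u_+=u_-=0$. Take

$$
\lambda=1+\kappa\,(\cos2u_++\cos2u_-). \tag{25}
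$$

By (21), $(1+\kappa\cos2u_\pm)/S_\pm$ has zero mean. By (20), $1/S_+$ contains only frequencies which are multiples of $3n_-$, and $1/S_-$ only multiples of $2n_-$. The functions $\cos2u_-$ and $\cos2u_+$ have frequencies $2n_-$ and $3n_-$, so the cross terms also have zero mean. Thus (23) holds.

Since $w\propto n^2$, the gain is $\mathcal G=\frac59w(a_+)$, or 4.5 mas yr$^{-1}$ for $a_+=3R$. Small departures from this configuration are absorbed by adding multiples of $1/S_\pm$ to $\lambda$, as in (11).

The bound (19) applies with $a=a_+$. For $i=63.4^\circ$, integrating the cross terms by means of (20) gives

$$
n_+a_+^2\,\overline{|B_+|}\le1.62+\frac{3\kappa}{2\chi}\Big[\frac12+\sum_{k\ge1}\kappa^{-k}\Big(\frac1{3k-2}+\frac1{3k+2}\Big)\Big]<10.7,
$$

$$
n_-a_-^2\,\overline{|B_-|}\le1.62+\frac{\kappa}{\chi}\Big[\frac13+\sum_{k\ge1}\kappa^{-k}\Big(\frac1{|2k-3|}+\frac1{2k+3}\Big)\Big]<7.5 .
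$$

As $n_-a_-^2=(3/2)^{1/3}n_+a_+^2$, we have $b<18$. With these nominal weights, $N=21$ and the $\delta_l$ of section 1.7, the geopotential error is below $1.4\times10^{-3}$ for $\varepsilon=5\times10^{-5}$. It is below $1.4\times10^{-4}$ for $\varepsilon=10^{-5}$.

### 2.3 Discussion

The remaining terms of (13) set the instrumental requirements. We estimate them for the configuration of section 1.7, allowing $10^{-3}$ of the signal for each and assuming the least favourable time dependence. Those of section 2.2 are stricter, because the weights are larger and the gain is smaller.

**Non-gravitational forces.** A force which is the same vector on all the satellites of a ring cancels identically. This includes direct radiation pressure on identical spheres outside eclipse, in the approximation of a uniform solar flux. On a regular ring, radial forces and forces along $\hat{\mathbf z}$ also drop out. The latter include the spin-axis thermal thrusts which affect the perigees, provided that the spins are parallel to the Earth's axis. What remains changes $X$ by at most about $b|\delta\mathbf f|/(na)$. This requires $|\delta\mathbf f|\lesssim3\times10^{-15}$ m s$^{-2}$, and hence drag-free spacecraft.

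**Ranges.** To first order about a regular ring, a shape error changes the circulation by

$$
\langle\dot{\boldsymbol\zeta},\hat{\mathbf z}\times\mathbf x\rangle-\langle\boldsymbol\zeta,\hat{\mathbf z}\times\dot{\mathbf x}\rangle .
$$

Only the ring averages of its horizontal components matter. The weights (21) have $\overline{|\beta_+|+|\beta_-|}\simeq3.3/a^2$, so $X$ changes by at most about $3.3(|\dot{\boldsymbol\zeta}|+n|\boldsymbol\zeta|)/a$. Errors coherent at twice the orbital frequency must therefore stay near 10 nm, after the relativistic reduction of the light times. This requirement takes the place of the usual one on the measured inclinations.

**Orientation.** By (15), the first observable needs about 0.04 mas over ten years; the second is free from this condition. Expanding (5) about $\mathbf x^\circ$ bounds the horizontal part of $\mathbf S$ by $r^2(2\varepsilon+p\varepsilon^2)$, so $\overline{|\mathbf s|}\lesssim3.3\times10^{-4}$. The horizontal part of $\boldsymbol\varpi$ must then be below about 25 mas yr$^{-1}$.

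The identity (13), the bound (19) and the obstruction of section 1.6 are exact consequences of (2), whereas these tolerances are estimates. We have performed no simulation, and we have not designed the network of links or the station keeping. We therefore make no claim that a mission could now surpass the total accuracy reported for LARES 2. The advance over the supplementary configuration lies in the gravitational error: the cancellation extends from the even zonals of a matched pair to the non-zonal and time-dependent field, and the full residual has an explicit worst-case bound.
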